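\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Thm]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathcal C}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Compact approximation in separable duals]{Prescribed compact approximation constants of separable dual spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grothendieck proved that a separable dual space with the approximation property has the metric approximation property. We show that the analogous statement for the compact approximation property is false, which answers a question recorded by Casazza and Jarchow. Our example is a separable dual space which has the compact approximation property and even fails its bounded version. All its iterated duals have the compact approximation property and Szlenk index $\omega$. The main ingredient is a renorming, by square variations, of a sum of two duals of Lindenstrauss spaces. We also show that every $\lambda\ge 1$ is the compact approximation constant of a separable dual, and that the first iterated dual which fails the bounded property can be prescribed.
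\end{abstract}

\maketitle

\section{Introduction and notation}

This paper is about the size of the compact operators that are needed to approximate the identity of a separable dual space. We start with the definitions. A Banach space $X$ has the \emph{compact approximation property} (CAP) if, for every compact set $K\subset X$ and every $\eps>0$, there is a compact operator $T$ on $X$ such that $\|Tx-x\|\le\eps$ for all $x\in K$. If $T$ can always be chosen with $\|T\|\le\lambda$, then $X$ has the $\lambda$-BCAP. We write $c(X)$ for the least such $\lambda$, with $c(X)=\infty$ if there is none, and we call it the \emph{compact approximation constant} of $X$. The space has the \emph{bounded} CAP (BCAP) if $c(X)<\infty$ and the \emph{metric} CAP (MCAP) if $c(X)=1$. With finite rank operators in place of compact ones we get the classical properties AP, BAP and MAP. We refer to \cite{Casazza} for a survey.

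Figiel and Johnson \cite{FJ} showed that the AP does not imply the BAP, and Willis \cite{Willis} showed that the CAP does not imply the AP. On the other hand, by a theorem of Grothendieck \cite{Gro}, \emph{a separable dual space with the AP has the MAP}. It is natural to ask whether a separable dual space with the CAP has the MCAP. The answer is positive for reflexive spaces, and more generally when the approximating operators can be chosen weak$^*$-continuous (Cho and Johnson \cite{ChoJ}, Godefroy and Saphar \cite{GS}). The general question is stated as open by Casazza and Jarchow \cite{CJ}, just before their Theorem C, and to our knowledge it has remained so. In the same paper they combine the constructions of Willis, Lindenstrauss \cite{Lin} and Figiel and Johnson to obtain a space with the AP and without the BCAP, all of whose duals are separable and have the MCAP. The recent preprint \cite{Ma} gives a dual space with the AP and without the BAP, hence without the BCAP. By Grothendieck's theorem, such a dual space is never separable.

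Our main result is a negative answer to the question. We write $X^{(k)}$ for the dual of order $k$ of $X$, with $X^{(0)}=X$, and $Sz(X)$ for the Szlenk index of $X$.

\begin{Thm}\label{main}
There is a Banach space $X$ such that $X^*$ is separable, has the CAP and fails the BCAP. Moreover, for every $k\ge 0$, the space $X^{(k)}$ is separable, has the CAP and satisfies $Sz(X^{(k)})=\omega$.
\end{Thm}

In particular, no equivalent norm on $X^*$ has the MCAP. Theorem \ref{main} is deduced from a renorming construction, which also gives the following.

\begin{Thm}\label{constants}
There is a Banach space $U$, with a basis and a separable dual, such that for every $\lambda\in[1,\infty)$ there is an equivalent norm on $U$ for which $c(U^*)=\lambda$.
\end{Thm}

Finally, the failure of the BCAP can be made to start at any given dual.

\begin{Thm}\label{iterated}
For every $n\ge 0$ there is a Banach space $X_n$ such that all the spaces $X_n^{(k)}$ are separable, have the CAP and have Szlenk index $\omega$, and such that $X_n^{(k)}$ has a basis if $k<n$ and fails the BCAP if $k\ge n$.
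\end{Thm}

Let us describe the method. The renorming of Figiel and Johnson gives a very small norm to finitely many functionals. On a dual space $V$, the relevant functionals are not weak$^*$-continuous, and the resulting norm is not a dual norm. We expand each of them as a series of weak$^*$-continuous functionals, and we add to the norm a large multiple of the square variation of this series. Here we rely on the work of Causey and Lancien \cite{CL} on the Lindenstrauss space. Their upper $\ell_2$ estimate shows that the square variation is finite, and their computation of the Szlenk index lets us control all the iterated duals. The added term vanishes on a certain reflexive subspace of $V^{**}$, and a trace identity shows that a compact operator close to the identity must have a large norm on that subspace.

Section 2 presents the building blocks. The renorming and Theorem \ref{constants} are in Section 3, and Theorems \ref{main} and \ref{iterated} are proved in Section 4.

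We end this introduction with our conventions and some known results. All spaces are real, and each space is identified with its canonical image in its bidual. If $T:A\to B$ is weakly compact, we regard $T^{**}$ as an operator from $A^{**}$ to $B$. An operator is \emph{approximable} if it is a norm limit of finite rank operators. A compact operator from $A$ to $B$ is approximable as soon as $B$ or $A^*$ has the AP \cite[Theorems 1.e.4 and 1.e.5]{LT}.

For $\eps>0$, the $\eps$-derived set of a weak$^*$-compact set is obtained by removing its relatively weak$^*$-open subsets of diameter less than $\eps$. We have $Sz(B)\le\omega$ if and only if, for each $\eps>0$, finitely many such derivations exhaust the unit ball of $B^*$. We only need the following facts.

\begin{Prop}\label{szlenk}
Let $B$ be a separable Banach space.

(i) (See \cite{Lancien}.) The Szlenk index is an isomorphic invariant and does not increase when passing to subspaces or quotients. It is at least $\omega$ for infinite dimensional spaces and at most $\omega$ for uniformly smooth spaces. If $Sz(B)\le\omega$, then $B^*$ is separable.

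(ii) (Brooker and Lancien \cite{BL}.) If $A$ is a closed subspace of $B$ with $Sz(A)\le\omega$ and $Sz(B/A)\le\omega$, then $Sz(B)\le\omega$.

(iii) (Brooker \cite{Brooker}.) If $B$ is infinite dimensional, then $Sz(\ell_2(B))=Sz(B)$.
\end{Prop}

We denote by $\CC$ the class of separable Banach spaces $B$ such that, for all $k\ge0$, the space $B^{(k)}$ has the CAP and $Sz(B^{(k)})\le\omega$. By Proposition \ref{szlenk}, the duals of all orders of a space in $\CC$ are separable, and $\CC$ is stable under isomorphisms, duality and finite direct sums.

We shall also use the following form of the positive result mentioned above \cite[Corollary D]{CJ}.

\begin{Thm}\label{shrinking}
Let $B$ be a Banach space with a separable dual. Assume that there are compact operators $T_n$ on $B$ such that $(T_n)$ and $(T_n^*)$ converge strongly to the identities of $B$ and $B^*$. Then $B$ has the MCAP for every equivalent norm.
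\end{Thm}

\section{The spaces of Lindenstrauss and Willis}

\subsection{The Lindenstrauss space and its duals}\

Let $B\ne\{0\}$ be a separable Banach space, and let $(x_i)_{i\ge1}$ be a sequence in its unit sphere all of whose tails are dense in the sphere. Let $E_B$ be the space of real sequences $a=(a_i)$ for which
$$\|a\|=\sup_{0=p_0<p_1<\dots<p_m}\Big(\sum_{l=1}^m\Big\|\sum_{p_{l-1}<i\le p_l}a_ix_i\Big\|_B^2\Big)^{1/2}$$
is finite. The following facts are due to Lindenstrauss \cite{Lin}; see also \cite[Theorem 1.d.3]{LT} and \cite[Section 2.1]{CL}.

(L1) The unit vectors $(e_i)$ form a normalized, monotone, boundedly complete basis of $E_B$. Their coordinate functionals $(e_i^*)$ form a shrinking basis of a subspace $Y_B$ of $E_B^*$, and $E_B=Y_B^*$.

(L2) The formula $Q_Ba=\sum_ia_ix_i$ defines a quotient map from $E_B$ onto $B$, and $E_B^*=Y_B\oplus Q_B^*(B^*)$. We denote by $\pi_B:E_B^*\to B^*$ the bounded operator given by $\pi_B(y+Q_B^*x^*)=x^*$.

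(L3) The \emph{Lindenstrauss space} $Z_B=\ker Q_B$ satisfies $Z_B^*\simeq Y_B$, and hence $Z_B^{**}\simeq E_B$.

For $B=\R$, a change of signs identifies $E_B$ with the James space $J$, whose norm is
$$\|b\|_J=\sup_{0=p_0<p_1<\dots<p_m}\Big(\sum_{l=1}^m\Big|\sum_{p_{l-1}<i\le p_l}b_i\Big|^2\Big)^{1/2}.$$
We write $J_*$ for the closed span of its coordinate functionals and we put $s(b)=\sum_ib_i$. Thus $J=(J_*)^*$, $\|s\|=1$ and
\begin{equation}\label{james}
J^*=J_*\oplus\R s.
\end{equation}

We now quote Theorem 1.2 and Lemma 2.4 of \cite{CL}.

\begin{Thm}[Causey and Lancien]\label{CLthm}
Let $B\neq\{0\}$ be a separable Banach space.

(i) We have $Sz(Z_B)=Sz(Z_B^*)=\omega$.

(ii) Let $0=r_0<r_1<\dots<r_m$ be integers, and let $a^l\in E_B$ be supported in the open interval $(r_{l-1},r_l)$, for $1\le l\le m$. Then
$$\Big\|\sum_{l=1}^ma^l\Big\|\le\sum_{l=1}^m\|Q_Ba^l\|+2\Big(\sum_{l=1}^m\|a^l\|^2\Big)^{1/2}.$$
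\end{Thm}

The argument for the next lemma is that of \cite[Section 2.2]{CL}.

\begin{Lem}\label{class}
Let $B\neq\{0\}$ be in $\CC$ and let $Z=Z_B$. Then $Z$, $Z^*$ and $Z^{**}$ have bases, and
\begin{equation}\label{duals}
Z^{(k)}\simeq Z^{(k-2)}\oplus B^{(k-2)}\qquad\text{for all }k\ge3.
\end{equation}
Moreover, $Z_B$, $Y_B$ and $E_B$ belong to $\CC$. In particular $J_*\in\CC$.
\end{Lem}

\begin{proof}
By (L2) and (L3), $Z^{(3)}\simeq Z^*\oplus B^*$, and (\ref{duals}) follows by duality. The spaces $Z^*$ and $Z^{**}$ have bases by (L1) and (L3). A space whose dual has a basis has a basis \cite{JRZ}, so $Z$ has one too. Theorem \ref{CLthm} gives $Sz(Z)=Sz(Z^*)=\omega$. Since $E_B/Z\simeq B$, Proposition \ref{szlenk}(ii) gives $Sz(Z^{**})=Sz(E_B)\le\omega$. An induction on $k$ based on (\ref{duals}) now shows that $Z\in\CC$. Hence $Y_B$ and $E_B$ are in $\CC$ as well.
\end{proof}

\subsection{A Willis space built on Davie's matrix}\

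We need a reflexive space with the MCAP in which the failure of the AP takes a special form. The averaging operators below follow the idea of Willis \cite{Willis}. The use of $p$-summing operators, $p>2$, that cannot be approximated by finite rank operators is in the spirit of Reinov \cite{Reinov}. The new feature that we need is property (iii).

\begin{Prop}\label{willis}
There are a separable, infinite dimensional, uniformly convex and uniformly smooth space $W$, an operator $S$ on $W$, and sequences $(\varphi_j)$ in $W^*$ and $(w_j)$ in $W$, with $\|\varphi_j\|\le1$ and $\sum_j\|w_j\|<\infty$, such that the following holds. For an operator $R$ on $W$, put
$$\tau(R)=\sum_{j=1}^\infty\varphi_j(Rw_j).$$

(i) There are compact operators $A_n$ on $W$, of norm at most $1$, such that $(A_n)$ and $(A_n^*)$ converge strongly to the identities. In particular $W$ and $W^*$ belong to $\CC$.

(ii) We have $\tau(S)=1$, and $\tau(R)=0$ for every approximable $R$.

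(iii) We have $\tau(SRS)=0$ for every operator $R$ on $W$.
\end{Prop}

\begin{proof}
By a theorem of Davie \cite{Davie}, in the form given in \cite[Theorem 2.d.3]{LT}, there is a matrix $(a_{ij})_{i,j\ge1}$ with finitely supported rows such that $\sum_i(\max_j|a_{ij}|)^p<\infty$ for all $p>2/3$ and
\begin{equation}\label{davie}
\sum_ja_{ij}a_{jk}=0\quad\text{for all }i,k,\qquad\qquad\sum_ja_{jj}=1.
\end{equation}
We may take it real: normalize a complex example so that its trace is $1/2$, and replace each entry by the corresponding real $2\times2$ matrix. Choose $C>0$ and $\theta_i\in(0,1]$ such that $|a_{ij}|\le C\theta_i$ for all $i,j$, and $\sum_i\theta_i^p<\infty$ for all $p>2/3$.

Let $I=[0.1,\,0.3]$, $I_1=[0.1,\,0.11]$ and $I_2=[0.29,\,0.3]$. Let $L$ be the space of sequences $f=(f_j)$ in $L_8(I)$ such that
$$\|f\|=\Big(\sum_j\int_I\theta_j^{8t}|f_j(t)|^8\,dt\Big)^{1/8}<\infty.$$
This is a separable $L_8(\mu)$-space. For $g\in L_8(I)$ and $i\in\N$, let $g\otimes r_i=(a_{ij}g)_{j\ge1}\in L$. We define $W$ to be the closed linear span of all the vectors $g\otimes r_i$.

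\smallskip
(i) For $h>0$ and $g\in L_8(I)$, extended by $0$ outside $I$, let
$$M_hg(t)=\frac1h\int_{t-2h}^{t-h}g(u)\,du\qquad(t\in I).$$
The operator $M_h$ is a compact contraction on $L_8(I)$, and $M_hg\to g$ as $h\to0$. For $\theta\in(0,1]$ we have
$$\theta^t|M_hg(t)|\le\theta^h\cdot\frac1h\int_{t-2h}^{t-h}\theta^u|g(u)|\,du.$$
So $M_h$ acts on the $j$th coordinate of $L$ as a compact operator of norm at most $\theta_j^h$, and $\theta_j^h\to0$ as $j\to\infty$. Hence $f\mapsto(M_hf_j)_j$ is a compact contraction on $L$. It maps $g\otimes r_i$ to $(M_hg)\otimes r_i$, so it leaves $W$ invariant. Let $A_n$ be its restriction to $W$, for $h=1/n$. Then $(A_n)$ converges strongly to the identity. For $w^*\in W^*$, it follows that $A_n^*w^*\to w^*$ weakly, with $\|A_n^*w^*\|\le\|w^*\|$. Since $W^*$ is uniformly convex, the convergence holds in norm.

\smallskip
(ii) For $f\in W$, let $m_j(f)$ and $\psi_j(f)$ be the mean values of $f_j$ over $I_1$ and over $I_2$, respectively. By H\"older's inequality,
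$$\|m_j\|\le2\theta_j^{-0.11}\qquad\text{and}\qquad\|\psi_j\|\le2\theta_j^{-0.3}.$$
Put $Sf=(m_j(f)1_{I_2})_{j\ge1}$. Then
\begin{equation}\label{summing}
\|Sf\|\le\Big(\sum_j|\theta_j^{0.29}m_j(f)|^8\Big)^{1/8}\le\Big(\sum_j|\theta_j^{0.29}m_j(f)|^4\Big)^{1/4},
\end{equation}
and $\sum_j\|\theta_j^{0.29}m_j\|^4\le16\sum_j\theta_j^{0.72}<\infty$. So $S$ is bounded from $W$ to $L$. It maps $g\otimes r_i$ to a multiple of $1_{I_2}\otimes r_i$, so it is an operator on $W$.

Let $v_j=1_{I_1}\otimes r_j$. Then $\|v_j\|\le C'\theta_j$, where $C'=C(\sum_k\theta_k^{0.8})^{1/8}<\infty$. We set
$$\varphi_j=\tfrac12\theta_j^{0.3}\psi_j\qquad\text{and}\qquad w_j=2\theta_j^{-0.3}v_j.$$
Then $\|\varphi_j\|\le1$, $\sum_j\|w_j\|\le2C'\sum_j\theta_j^{0.7}<\infty$, and $\tau(R)=\sum_j\psi_j(Rv_j)$. By (\ref{davie}),
$$\tau(S)=\sum_j\psi_j(1_{I_2}\otimes r_j)=\sum_ja_{jj}=1.$$
If $f=g\otimes r_i$, then $\sum_j\varphi_j(f)w_j$ is a multiple of $\sum_ja_{ij}v_j$, which is $0$ by (\ref{davie}). By continuity, $\sum_j\varphi_j(f)w_j=0$ for all $f\in W$. This means that $\tau$ vanishes on rank one operators. Since $\tau$ is linear and norm continuous, it vanishes on all approximable operators. In particular, $W$ is infinite dimensional.

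\smallskip
(iii) Inequality (\ref{summing}) and the estimate following it show that $S$ is $4$-summing. By Pietsch's composition theorem, a product of two $4$-summing operators is $2$-summing, and a $2$-summing operator factors through a Hilbert space (see \cite[Chapter 2]{DJT}). So $SRS=R_2R_1$, where $R_1:W\to H$, $R_2:H\to W$ and $H$ is a Hilbert space. Let $p_n$ be the orthogonal projection of $H$ onto the span of $R_1w_1,\dots,R_1w_n$. By (ii),
$$|\tau(SRS)|=|\tau(R_2(Id-p_n)R_1)|\le\|R_1\|\,\|R_2\|\sum_{j>n}\|w_j\|,$$
and the right-hand side tends to $0$.
\end{proof}

\section{Renormings of a separable dual}

From now on $W$, $S$, $(\varphi_j)$, $(w_j)$ and $\tau$ are given by Proposition \ref{willis}. We apply the construction of Lindenstrauss twice. We write $E_1,Y_1,Q_1,\pi_1$ for the objects associated with $B=W$, and $E_2,Y_2,Q_2,\pi_2$ for those associated with $B=W^*$. Thus
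$$E_1^*=Y_1\oplus Q_1^*(W^*),\qquad E_2^*=Y_2\oplus Q_2^*(W),$$
and $\pi_1:E_1^*\to W^*$, $\pi_2:E_2^*\to W$. We set
$$U=Y_1\oplus_2E_2\qquad\text{and}\qquad V=U^*=E_1\oplus_2E_2^*.$$
The space $U$ has a basis and belongs to $\CC$, by Lemma \ref{class}.

\begin{Lem}\label{start}
The space $V$ has the MCAP.
\end{Lem}

\begin{proof}
The space $E_1$ has a monotone basis. The space $E_2^*$ is isomorphic to $Y_2\oplus W$, and $Y_2$ has a shrinking basis. By Proposition \ref{willis}(i) and Theorem \ref{shrinking}, $E_2^*$ has the MCAP. Hence so does the $\ell_2$-sum $V$.
\end{proof}

\subsection{A trace identity}\

Let $\iota:Y_2\to E_2^*=Y_2^{**}$ be the inclusion. There are two natural maps from $E_2^*$ to its bidual, namely the canonical embedding $\kappa$ and the bitranspose $\iota^{**}$. We define
$$\sigma_1=\pi_1^*:W\to E_1^{**},\qquad\sigma_2=(\kappa-\iota^{**})Q_2^*:W\to(E_2^*)^{**}.$$
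Then we define $\sigma:W\to V^{**}$ and $D:V\to W$ by
$$\sigma w=(\sigma_1Sw,\sigma_2w),\qquad D(a,\xi)=S\pi_2\xi-Q_1a.$$

\begin{Lem}\label{sigma}
For every $w\in W$, the element $\sigma w$ of $V^{**}$ vanishes on the subspace $U$ of $V^*$, and $D^{**}\sigma w=0$.
\end{Lem}

\begin{proof}
Since $\pi_1$ vanishes on $Y_1$, so does every element of $\sigma_1(W)$. For $\xi\in E_2^*$ and $a\in E_2$ we have $\langle\kappa\xi,a\rangle=\xi(a)=\langle\iota^{**}\xi,a\rangle$, because $\iota^*a=a$. So every element of $\sigma_2(W)$ vanishes on $E_2$. This proves the first assertion. Next,
$$Q_1^{**}\sigma_1=(\pi_1Q_1^*)^*=Id_W\qquad\text{and}\qquad\pi_2^{**}\sigma_2=\pi_2Q_2^*-(\pi_2\iota)^{**}Q_2^*=Id_W,$$
since $\pi_2\iota=0$. Hence $D^{**}\sigma=S-S=0$.
\end{proof}

For an operator $T$ on $V$, let $T_1:V\to E_1$ be its first coordinate. Write its second coordinate as $(a,\xi)\mapsto T_{21}a+T_{22}\xi$, where $T_{21}:E_1\to E_2^*$ and $T_{22}:E_2^*\to E_2^*$.

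\begin{Prop}\label{trace}
For every compact operator $T$ on $V$,
$$\tau(DT^{**}\sigma)=\tau(S\pi_2T_{22}Q_2^*).$$
\end{Prop}

\begin{proof}
We have $T_{22}^{**}\sigma_2=T_{22}Q_2^*-(T_{22}\iota)^{**}Q_2^*$. Therefore
$$DT^{**}\sigma=S\pi_2T_{22}Q_2^*-S\pi_2(T_{22}\iota)^{**}Q_2^*+S(\pi_2T_{21}^{**}\sigma_1)S-Q_1T_1^{**}\sigma.$$
The compact operator $T_{22}\iota$ is defined on $Y_2$, whose dual has a basis. The compact operator $T_1$ takes its values in $E_1$, which has a basis. So both are approximable, and so are their bitransposes. By Proposition \ref{willis}(ii), $\tau$ vanishes on the second and fourth terms. The third term has the form $SRS$, where $R$ is an operator on $W$, so $\tau$ vanishes on it by Proposition \ref{willis}(iii).
\end{proof}

The right-hand side of this identity is close to $\tau(S)=1$ when $T$ is close to the identity on a suitable compact set. Our aim is to find dual norms for which the left-hand side is small compared to the norm of $T$.

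\subsection{Square variations of functionals}\

The functionals $\varphi_j\circ D$ need not be weak$^*$-continuous on $V$. The next lemma factors them through the James space by weak$^*$-continuous operators.

\begin{Lem}\label{lift}
For every $\varphi\in W^*$ there is a bounded operator $\Delta:V\to J$ such that $\Delta^*(J_*)\subset U$ and $s\circ\Delta=\varphi\circ D$. Any such operator satisfies $\Delta^{**}\sigma=0$.
\end{Lem}

\begin{proof}
We treat the two summands of $V$ separately.

Let $(x_i)$ be the sequence in $W$ which defines $E_1$, and put $\Delta_1a=(a_i\varphi(x_i))_{i\ge1}$ for $a\in E_1$. Comparing the two norms, we see that $\|\Delta_1a\|_J\le\|\varphi\|\,\|a\|$. Also $s(\Delta_1a)=\varphi(Q_1a)$, and each coordinate of $\Delta_1$ is a functional which belongs to $Y_1$.

Now let $(x_i^*)$ be the sequence in $W^*$ which defines $E_2$, and let $x^*\in W^*$ have norm one. Choose indices $i(1)<i(2)<\cdots$ such that $i(n+1)\ge i(n)+2$ and $\|x^*_{i(n)}-x^*\|\le2^{-n}$. Put $z_0=0$ and $z_n=e_{i(n)}\in E_2$ for $n\ge1$. For $\xi\in E_2^*$, define
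$$\Gamma\xi=\big(\xi(z_n-z_{n-1})\big)_{n\ge1}.$$
We claim that $\|\Gamma\xi\|_J\le12\|\xi\|$. Fix $0=p_0<p_1<\dots<p_m$ and let $u_l=z_{p_l}-z_{p_{l-1}}$. Then $\|u_l\|\le2$ and $\|Q_2u_l\|\le2^{2-l}$. The vectors $u_l$ with $l$ even satisfy the support condition of Theorem \ref{CLthm}(ii), and so do those with $l$ odd. Hence, if $\sum_lc_l^2\le1$,
$$\Big\|\sum_{l=1}^mc_lu_l\Big\|\le\sum_{l=1}^m2^{2-l}|c_l|+4+4\le12.$$
By duality, $(\sum_l|\xi(u_l)|^2)^{1/2}\le12\|\xi\|$. Since $\xi(u_l)$ is the sum of the coordinates of $\Gamma\xi$ over $(p_{l-1},p_l]$, the claim is proved.

Write $\xi=y+Q_2^*w$, with $y\in Y_2$ and $w=\pi_2\xi$. We have $y(e_i)\to0$, because $y$ lies in the closed span of the $e_i^*$ and $\|e_i\|=1$. Therefore
$$s(\Gamma\xi)=\lim_n\xi(z_n)=\lim_nx^*_{i(n)}(w)=x^*(\pi_2\xi).$$
Each coordinate of $\Gamma$ is a functional which belongs to $E_2$. Choose $x^*$ so that $S^*\varphi=\|S^*\varphi\|x^*$, and put $\Delta_2=\|S^*\varphi\|\,\Gamma$.

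The operator $\Delta(a,\xi)=\Delta_2\xi-\Delta_1a$ satisfies $s\circ\Delta=\varphi\circ D$. Its adjoint maps the coordinate functionals of $J$ into $U$, so it maps $J_*$ into $U$.

Finally, let $w\in W$. By Lemma \ref{sigma}, $\sigma w$ vanishes on $\Delta^*(J_*)$ and on $\Delta^*s=D^*\varphi$. By (\ref{james}), it vanishes on $\Delta^*(J^*)$. This means that $\Delta^{**}\sigma w=0$.
\end{proof}

For each $j$, let $\Lambda_j:V\to J$ be the operator given by Lemma \ref{lift} for $\varphi=\varphi_j$. For $k\in\N$ and $t\ge0$, we define an equivalent norm on $V$ by
$$\|x\|_{k,t}=\Big(\|x\|^2+t^2\sum_{j=1}^k\|\Lambda_jx\|_J^2\Big)^{1/2}.$$
It is induced by the embedding $x\mapsto(x,t\Lambda_1x,\dots,t\Lambda_kx)$ of $V$ into $V\oplus_2\ell_2^k(J)$. This embedding is the adjoint of the surjection
$$U\oplus_2\ell_2^k(J_*)\to U,\qquad(u,g_1,\dots,g_k)\mapsto u+t\sum_{j=1}^k\Lambda_j^*g_j.$$
Let $U_{k,t}$ be the space $U$ with the quotient norm given by this surjection. Then $U_{k,t}^*=(V,\|\ \|_{k,t})$. We write $U_k=U_{k,k}$ and $\|\ \|_k=\|\ \|_{k,k}$.

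\begin{Prop}\label{large}
We have $\lim_{k\to\infty}c(U_k^*)=\infty$.
\end{Prop}

\begin{proof}
Fix $k$. The bitranspose of an isometric embedding is an isometric embedding. So the bidual norm of $\|\ \|_k$ is given by
$$\|x^{**}\|_k^2=\|x^{**}\|^2+k^2\sum_{j=1}^k\|\Lambda_j^{**}x^{**}\|^2.$$
By the last assertion of Lemma \ref{lift},
\begin{equation}\label{unchanged}
\|\sigma w\|_k=\|\sigma w\|\le\|\sigma\|\,\|w\|\qquad(w\in W).
\end{equation}
Here and below, $\|\sigma\|$ and $\|D\|$ refer to the original norm of $V$. For $x\in V$ we have $\varphi_j(Dx)=s(\Lambda_jx)$, and therefore
\begin{equation}\label{small}
|\varphi_j(Dx)|\le\frac1k\|x\|_k\quad\text{if }j\le k,\qquad|\varphi_j(Dx)|\le\|D\|\,\|x\|_k\quad\text{if }j>k.
\end{equation}
Let $T$ be a compact operator on $U_k^*$ of norm at most $\lambda$. By (\ref{unchanged}), the vector $T^{**}\sigma w_j\in V$ satisfies $\|T^{**}\sigma w_j\|_k\le\lambda\|\sigma\|\,\|w_j\|$. Proposition \ref{trace} and (\ref{small}) now give
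\begin{equation}\label{estimate}
|\tau(S\pi_2T_{22}Q_2^*)|=\Big|\sum_j\varphi_j(DT^{**}\sigma w_j)\Big|\le\lambda\eps_k,
\end{equation}
where
$$\eps_k=\|\sigma\|\Big(\frac1k\sum_{j\le k}\|w_j\|+\|D\|\sum_{j>k}\|w_j\|\Big).$$

Assume that $U_k^*$ has the $\lambda$-BCAP. Since it is separable, there are compact operators $T^n$ on $U_k^*$, of norm at most $\lambda$, which converge strongly to the identity. The operators $S\pi_2T^n_{22}Q_2^*$ are then uniformly bounded and converge strongly to $S\pi_2Q_2^*=S$. By dominated convergence,
$$\lim_n\tau(S\pi_2T^n_{22}Q_2^*)=\tau(S)=1.$$
So (\ref{estimate}) yields $\lambda\eps_k\ge1$. Thus $c(U_k^*)\ge1/\eps_k$, and $\eps_k\to0$ because $\sum_j\|w_j\|<\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{constants}}\

\begin{proof}
Fix $\lambda\in[1,\infty)$ and choose $k$ with $c(U_k^*)\ge\lambda$, by Proposition \ref{large}. Let $\gamma(t)=c(U_{k,t}^*)$ for $t\in[0,k]$. By Lemma \ref{start}, $\gamma(0)=1$. Since all our norms are equivalent, $\gamma$ takes finite values. With $K=(\sum_{j\le k}\|\Lambda_j\|^2)^{1/2}$, we have
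$$\|x\|_{k,t}\le(1+K|t-t'|)\,\|x\|_{k,t'}\qquad(x\in V,\ t,t'\in[0,k]).$$
It follows that $\gamma(t)\le(1+K|t-t'|)^2\gamma(t')$, so $\gamma$ is continuous. As $\gamma(k)\ge\lambda$, there is $t$ such that $c(U_{k,t}^*)=\lambda$.
\end{proof}

\begin{Remark}
Both summands of $V$ are needed. The space $E_1$ has the MAP for every equivalent dual norm, by Grothendieck's theorem. The space $E_2^*$ has the MCAP for every equivalent norm, by Theorem \ref{shrinking}. So the property of having the MCAP for every equivalent dual norm is not stable under direct sums of separable duals.
\end{Remark}

\section{Prescribing the compact approximation of iterated duals}

\subsection{Proof of Theorem \ref{main}}\

\begin{proof}
Let $X=(\sum_{k\ge1}U_k)_{\ell_2}$, so that $X^{(n)}=(\sum_kU_k^{(n)})_{\ell_2}$ for all $n\ge0$. Each $U_k$ is isomorphic to $U$, which belongs to $\CC$. So each $U_k^{(n)}$ is separable and has the CAP. Both properties pass to countable $\ell_2$-sums. For the CAP, this is because the projections onto the finite partial sums converge to the identity uniformly on compact sets. Hence $X^{(n)}$ is separable and has the CAP.

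The space $U_k^*$ is $1$-complemented in $X^*$, so $c(X^*)\ge c(U_k^*)$ for all $k$. By Proposition \ref{large}, $X^*$ fails the BCAP.

It remains to compute the Szlenk indices. Each $U_k$ is isometric to a quotient of $U\oplus_2\ell_2^k(J_*)$. Hence $X$ is a quotient of $\ell_2(G)$, where $G=U\oplus_2J_*$. It follows that $X^{(n)}$ is isomorphic to a quotient of $\ell_2(G^{(n)})$ if $n$ is even, and to a subspace of $\ell_2(G^{(n)})$ if $n$ is odd. By Lemma \ref{class}, $G\in\CC$. Parts (i) and (iii) of Proposition \ref{szlenk} then give
$$\omega\le Sz(X^{(n)})\le Sz(\ell_2(G^{(n)}))=Sz(G^{(n)})\le\omega.\qedhere$$
\end{proof}

\subsection{Proof of Theorem \ref{iterated}}\

\begin{proof}
We follow the induction used in \cite{CL} to prescribe Szlenk indices. All the spaces below are infinite dimensional and belong to $\CC$, by Theorem \ref{main} and Lemma \ref{class}. So only the assertions about bases and the BCAP have to be checked. Recall that the BCAP passes to complemented subspaces.

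Let $X$ be given by Theorem \ref{main}. A dual space is complemented in its bidual, so every dual of odd order of $X$ contains a complemented copy of $X^*$ and fails the BCAP. Therefore we can take $X_0=X\oplus X^*$.

Let $Z=Z_{X_0}$. By Lemma \ref{class}, the spaces $Z$, $Z^*$ and $Z^{**}$ have bases. For $k\ge3$, the space $Z^{(k)}$ contains a complemented copy of $X_0^{(k-2)}$, so it fails the BCAP. Thus we can take $X_1=Z^{**}$, $X_2=Z^*$ and $X_3=Z$.

Let $n\ge4$, assume that $X_{n-2}$ has been constructed, and put $X_n=Z_{X_{n-2}}$. By Lemma \ref{class}, $X_n^{(k)}$ has a basis for $k\le2$, and
$$X_n^{(k)}\simeq X_n^{(k-2)}\oplus X_{n-2}^{(k-2)}\qquad(k\ge3).$$
If $3\le k<n$, both summands have bases, the first one by induction on $k$. If $k\ge n$, the second summand fails the BCAP, and so does $X_n^{(k)}$.
\end{proof}

\end{document}
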